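\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\vep}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[Generic failure of the large deviation principle]
{Generic failure of the large deviation principle for weak Gibbs and SRB measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

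\begin{abstract}
We prove that the large deviation principle fails for generic maps in some
open sets of non-uniformly hyperbolic systems. For partially hyperbolic
local diffeomorphisms of the two-torus we give a criterion, involving two
periodic orbits, under which the deviations of a smooth observable have no
exponential rate with respect to a weak Gibbs measure. It applies to the
measure of maximal entropy in an open set of maps, and to some equilibrium
state near every robustly exact map of the class that has a saddle. These
measures are expanding and their hyperbolic times have exponential tails, so
a question of Varandas is answered in the negative. We obtain the same
conclusion for the SRB measure in an open set of partially hyperbolic
attractors.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous map of a compact metric space, $\nu$ a reference
probability measure and $g$ a continuous observable, with Birkhoff sums
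$S_ng=\sum_{j<n}g\circ f^j$. The basic problem of large deviations is to find
the exponential rate of
$$
\nu\big(x: S_ng(x)>cn\big)
$$
as $n\to\infty$. For uniformly hyperbolic maps and Gibbs measures it was
solved by Orey and Pelikan \cite{OP89}, Kifer \cite{Ki90} and Young
\cite{Yo90}. The large deviation principle holds, and its rate function is
expressed through entropy and the potential.

Two kinds of results are known beyond that setting. The first kind applies in
any dimension and gives part of the principle. Ara\'ujo and Pac\'ifico
\cite{AP06} found upper bounds for non-uniformly expanding maps. Melbourne
and Nicol \cite{MN08} and Rey-Bellet and Young \cite{RY08} computed the rate
for $c$ close to the mean of $g$, for the SRB measure of systems with an
exponential Young tower. Varandas \cite{Va12} gave upper and lower bounds
with respect to weak Gibbs measures, valid for all $c$. His bounds need not
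agree. He asked in \cite[Question~3]{Va12} whether the full principle holds
when the equilibrium state is unique, is absolutely continuous with respect
to the weak Gibbs measure, and has a first hyperbolic time with exponential
tail.

The second kind gives the full principle for special classes of maps. Comman
and Rivera-Letelier \cite{CR11} proved it for Topological Collet--Eckmann
rational maps, and Li and Shi \cite{LS24} for expanding Thurston maps. Chung,
Rivera-Letelier and Takahasi \cite{CRT19} proved it, with respect to Lebesgue
measure, for all topologically exact smooth interval maps with non-flat
critical points. Their theorem requires neither hyperbolicity nor a physical
measure. This suggests that the principle might hold for most mixing smooth
systems and their natural measures.

The purpose of this paper is to show that it does not. We exhibit open sets
of non-uniformly expanding local diffeomorphisms of the two-torus, satisfying
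all the assumptions of Varandas' question, in which a $C^r$-generic map has
no large deviation principle. The reference measure may be the measure of
maximal entropy. For other equilibrium states, a single saddle suffices to
produce the failure. We then prove the same for the SRB measure in an open
set of diffeomorphisms with a partially hyperbolic attractor. In all cases
the observable is smooth, and the probability of a deviation oscillates
between two different exponential rates.

The reason is the coexistence of periodic orbits $p$ and $q$ whose central
exponents are negative and positive, respectively. Consider the points that
stay near $p$ for $n$ iterates. At time $n$ they lie in an exponentially thin
strip along the unstable manifold of $p$. For a weak Gibbs measure, the mass
of the strip depends on its future, which the Birkhoff sum does not see. If
the strip passes through $q$, its mass is abnormally large, and this happens
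for a dense set of maps. Averaged over a monotone family of perturbations,
the mass is only of the order of the width of the strip. A generic map shows
each behaviour for infinitely many $n$. For SRB measures the roles of $p$ and
$q$, and those of past and future, are exchanged.

Mixing stationary processes without a large deviation principle were
constructed by Baxter, Jain and Varadhan \cite{BJV91} and by Bryc and Dembo
\cite{BrD96}. We know of no earlier open set of smooth mixing systems where
the failure is generic. Several of our tools are borrowed. Lifting
equilibrium states through the semiconjugacy of Franks \cite{Fr70} follows
\cite{BFSV12,Ur12,CLPV21}. The averaging over a monotone parameter is
modelled on Wegner's estimate \cite{We81}. The attractor contains a blender,
a device due to Bonatti and D\'iaz \cite{BD96}. Passing from a dense set of
coincidences to a generic pathology is a familiar use of Baire's theorem;
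see for instance \cite{Ka00}.

The results are stated in Section~\ref{s.statements}.
Section~\ref{s.prelim} contains the genericity criterion and the construction
of the weak Gibbs measures. The two theorems are proved in
Sections~\ref{s.torus} and~\ref{s.attractor}. Section~\ref{s.applications}
deduces the corollaries, and Section~\ref{s.future} lists some questions.

\section{Statement of results}\label{s.statements}

\subsection{Oscillating deviations}

An observable $g$ satisfies the \emph{large deviation principle} with respect
to $\nu$ if there is a lower semicontinuous $I:\R\to[0,\infty]$ such that
$$
\limsup_{n\to\infty}\frac1n\log\nu\Big(\frac{S_ng}{n}\in K\Big)\le-\inf_KI,
\qquad
\liminf_{n\to\infty}\frac1n\log\nu\Big(\frac{S_ng}{n}\in O\Big)\ge-\inf_OI
$$
for all closed $K$ and open $O$. By the contraction principle, a large
deviation principle for empirical measures implies one for every continuous
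$g$. We shall establish the following property instead.

\begin{definition}\label{d.osc}
Let $0\le g\le1$ and $\alpha<\beta$. The deviations of $g$ with respect to
$\nu$ \emph{oscillate between $\alpha$ and $\beta$} if there is
$\gamma\in(0,1)$ such that, for every $c\in[1-\gamma,1)$,
$$
\liminf_{n\to\infty}\frac1n\log\nu(S_ng\ge cn)\le-\beta<-\alpha\le
\limsup_{n\to\infty}\frac1n\log\nu(S_ng>cn).
$$
\end{definition}

This excludes the large deviation principle, whatever the rate function.
Indeed, for $c<c'$ the principle gives
$$
\limsup_{n\to\infty}\frac1n\log\nu(S_ng\ge c'n)\le-\inf_{(c,\infty)}I
\le\liminf_{n\to\infty}\frac1n\log\nu(S_ng>cn).
$$
It also shows that $\frac1n\log\int e^{sS_ng}\,d\nu$ has no limit when
$s\ge\beta/\gamma$: its lower limit is at most $s-\beta$, and its upper limit
is at least $s-\alpha$.

\subsection{Weak Gibbs measures of non-uniformly expanding maps}

\subsubsection{Context}

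Fix integers $D>d\ge2$ and let $A(\theta,y)=(D\theta,dy)$. For
$1\le r\le\infty$, let $\cP^r$ be the set of $C^r$ maps $f$ of $\T^2$ having
a lift $F:\R^2\to\R^2$ with the following properties.
\begin{enumerate}
\item $F-A$ is $\Z^2$-periodic and $\det DF>0$.
\item For some $a>0$, the derivative $DF$ sends each vector $(1,s)$ with
$|s|\le a$ to a vector $(v_1,v_2)$ with $v_1>1$ and $|v_2|<av_1$.
\end{enumerate}
This is an open set of partially hyperbolic local diffeomorphisms. Write
$\cK=\{|v_2|\le a|v_1|\}$. By the usual cone criterion, the vectors whose
iterates never enter $\cK\setminus\{0\}$ form an invariant line field $E^c$.
It depends continuously on the point and on $f$, and it is dominated by the
vectors of $\cK$. Put $\varphi^c=\log\|Df|E^c\|$. For a periodic point $p$,
let $\chi_p$ be the average of $\varphi^c$ over its orbit. We call $p$ a
\emph{saddle} if $\chi_p<0$ and a \emph{source} if $\chi_p>0$. The map is
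\emph{exact} if every non-empty open set has an iterate equal to $\T^2$. We
denote by $f_t$ the map with lift $F_t=F+(0,t)$, which also belongs to
$\cP^r$.

The limit $H=H_f=\lim_nA^{-n}F^n$ exists and satisfies $H\circ F=A\circ H$.
The difference $H-\mathrm{id}$ is periodic and H\"older continuous, and it
depends continuously on $f$ when the lifts are chosen continuously. Given a
H\"older continuous $\psi:\T^2\to\R$, let $P$ be its pressure for $A$, and
take $\phi=\psi\circ H$ as potential for $f$. The choice $\psi=0$ corresponds
to the measure of maximal entropy, with $P=\log(Dd)$.

Recall from \cite{ABV00} that $n$ is a \emph{$\sigma$-hyperbolic time} for
$z$ if $\prod_{j=n-k}^{n-1}\|Df(f^jz)^{-1}\|\le\sigma^{-k}$ for all
$1\le k\le n$. Let $n_1(z)$ be the first such time.

\begin{proposition}\label{p.gibbs}
Let $f\in\cP^r$ be exact. There are probability measures $\nu=\nu_f$ and
$\mu=\mu_f$ such that:
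\begin{enumerate}
\item[(a)] $\nu$ is positive on open sets and has Jacobian $e^{P-\phi}$;
\item[(b)] $\mu$ is the only equilibrium state of $\phi$, and $d\mu/d\nu$ is
bounded away from zero and infinity;
\item[(c)] for some Riemannian metric and some $\sigma>1$, $\nu$-almost every
$z$ satisfies
$\lim_n\frac1n\sum_{j<n}\log\|Df(f^jz)^{-1}\|\le-2\log\sigma$, and
$\mu(n_1>n)$ decays exponentially.
\end{enumerate}
Moreover, $\mu_f$ depends continuously on $f$ in the weak$^*$ topology.
\end{proposition}

These are the hypotheses (P1)--(P3) of \cite{Va12}, under which $\nu$ is a
weak Gibbs measure, together with the exponential tail required in Question~3
of that paper.

\subsubsection{Generic oscillation}

For a periodic point $p$, let $I_p$ be $P$ minus the average of $\phi$ over
the orbit of $p$.

\begin{theorem}\label{t.torus}
Let $1\le r\le\infty$, let $\psi$ be H\"older continuous, and let
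$f_*\in\cP^r$ have a neighbourhood consisting of exact maps. Assume that
$f_*$ has a saddle $p$ and a source $q$ with
\begin{equation}\label{e.criterion}
\chi_q>I_q .
\end{equation}
Take any $\alpha,\beta$ such that
$$
\alpha_0:=I_p+|\chi_p|\frac{I_q}{\chi_q}<\alpha<\beta<I_p+|\chi_p|=:\beta_0 .
$$
Then there are a $C^r$ neighbourhood $\cU$ of $f_*$, a $C^\infty$ observable
$g$ and a residual set $\cR\subset\cU$ with the following property. For every
$f\in\cR$, the deviations of $g$ oscillate between $\alpha$ and $\beta$, with
respect to both $\nu_f$ and $\mu_f$.

Moreover, for every $f\in\cU$, the set of $t$ with $f_t\in\cR$ is residual in
$\{t:f_t\in\cU\}$.
\end{theorem}

The first consequence answers \cite[Question~3]{Va12}.

\begin{corollary}\label{c.mme}
For every $1\le r\le\infty$ there is a non-empty open set of exact $C^r$
local diffeomorphisms of $\T^2$ with the following properties. Each map in it
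has a unique measure of maximal entropy, which is expanding and whose first
hyperbolic time has exponential tail. For a generic map in it, and also for
some real-analytic maps, this measure does not satisfy the large deviation
principle.
\end{corollary}

The second shows that no condition on the size of the exponents is needed if
the potential may be chosen.

\begin{corollary}\label{c.saddle}
Let $f_*\in\cP^r$ have a saddle and a neighbourhood consisting of exact maps.
Then there is a $C^\infty$ function $\psi$ such that, for generic $f$ near
$f_*$, the measures $\nu_f$ and $\mu_f$ do not satisfy the large deviation
principle.
\end{corollary}

\subsection{SRB measures of partially hyperbolic attractors}

A \emph{Gibbs $u$-state} of a partially hyperbolic attractor is an invariant
probability measure whose conditional measures on strong unstable leaves are
absolutely continuous. For $C^2$ diffeomorphisms such measures exist, their
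conditional densities are uniformly bounded above and below, and every
physical measure is one of them; see \cite{PS82} and
\cite[Section~11.2]{BDV05}. Let $\D\subset\mathbb C$ be the closed unit disc.

\begin{theorem}\label{t.attractor}
Let $2\le r\le\infty$ and $M=\T^1\times\D\times[-1,1]$. There are a non-empty
open set $\cU$ of $C^r$ embeddings of $M$ into its interior, a $C^\infty$
observable $g$, numbers $\alpha<\beta$ and a residual set $\cR\subset\cU$
such that:
\begin{enumerate}
\item for every $f\in\cU$, the attractor $\bigcap_nf^n(M)$ is partially
hyperbolic, with mostly contracting central direction;
\item for every $f\in\cR$, the deviations of $g$ with respect to any Gibbs
$u$-state oscillate between $\alpha$ and $\beta$.
\end{enumerate}
\end{theorem}

By Bonatti and Viana \cite{BV00}, such an attractor has finitely many
physical (SRB) measures, whose basins cover almost all of $M$. The theorem
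applies to each of them. Thus a rate function for the SRB measure, which
\cite{MN08,RY08} provide near the mean for systems with exponential towers,
need not exist for all values of $c$, even generically.

We stress two limits of these results. First, the reference measures are
weak Gibbs and SRB measures; nothing is claimed about Lebesgue measure.
Second, genericity is meant in the sense of Baire. The sets $\cR$ that we
construct meet each family $(f_t)$ in a set of zero length.

\section{Preliminary results}\label{s.prelim}

\subsection{A criterion for genericity}

In both theorems $f_t$ will denote $f$ followed by the translation by $t$ in
the last coordinate. A \emph{segment} in an open set $\cU$ of maps is a family
$(f_t)_{t\in T}$ contained in $\cU$, where $T$ is a compact interval with
non-empty interior.

\begin{lemma}\label{l.baire}
Let $M_n^-:\cU\to[0,1]$ be lower semicontinuous and $M_n^+:\cU\to[0,1]$ upper
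semicontinuous. Assume that, for every segment in $\cU$,
\begin{enumerate}
\item[(L)] some $t\in T$ satisfies $\liminf_n\frac1n\log M_n^-(f_t)>-\alpha$;
\item[(U)] $\limsup_n\frac1n\log\int_TM_n^+(f_t)\,dt<-\beta$.
\end{enumerate}
Let $\cR$ be the set of $f\in\cU$ such that each of the inequalities
$M_n^-(f)>e^{-\alpha n}$ and $M_n^+(f)<e^{-\beta n}$ holds for infinitely
many $n$. Then $\cR$ is residual in $\cU$ and in every segment.
\end{lemma}

\begin{proof}
For each $l$, consider the set of maps satisfying the first inequality for
some $n\ge l$, and the analogous set for the second inequality. Both sets are
open. The former meets every segment by (L). The latter meets every segment
by (U), because $\int_TM_n^+(f_t)\,dt<|T|e^{-\beta n}$ for large $n$. Hence
both are dense in $\cU$ and in every segment. The set $\cR$ is the
intersection of all these sets.
\end{proof}

We shall choose open sets $V_0$ and $V$ with $\overline{V_0}\subset V$, and a
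number $\gamma\in(0,1)$. They define an open set and a closed set:
\begin{align*}
E_n^-(f)&=\{z: f^jz\in V_0\text{ for all }0\le j<n\},\\
E_n^+(f)&=\{z: f^jz\in\overline V\text{ for at least $(1-\gamma)n$ values of }
0\le j<n\}.
\end{align*}
The observable will be any $C^\infty$ function with $1_{V_0}\le g\le1_V$.
Then
\begin{equation}\label{e.sandwich}
E_n^-(f)\subset\{S_ng>cn\}\subset\{S_ng\ge cn\}\subset E_n^+(f)
\quad\text{for }1-\gamma\le c<1 .
\end{equation}
Throughout, $C$ denotes a constant independent of $n$, whose value may change.

\subsection{Unstable graphs}

For the rest of this section $f\in\cP^r$. A \emph{graph} is an $a$-Lipschitz
function $Y:\R\to\R$, identified with the curve $y=Y(\theta)$. The
diffeomorphism $F$ sends $Y$ onto a graph $F_*Y$, and it expands differences
of $\theta$ along $Y$ by a uniform factor larger than one. It preserves the
orientation of the plane and of graphs, so it sends the region above $Y$ onto
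the region above $F_*Y$. Therefore $F_*$ preserves the order. Since
$(F_t)_*Y=F_*Y+t$, we get
\begin{equation}\label{e.monotone}
(F_t)_*^nY+s\le(F_{t+s})_*^nY\qquad\text{for all }s\ge0,\ n\ge1 .
\end{equation}
For $z=(\theta,y)$ write $|z-Y|=|y-Y(\theta)|$.

\begin{lemma}\label{l.gap}
Given $\vep>0$ there is $C$ with the following property. If
$$
C\,|z-Y|\,e^{S_j\varphi^c(z)+\vep j}\le1\quad\text{for all }0\le j\le n,
$$
then $|F^nz-F_*^nY|\le C\,|z-Y|\,e^{S_n\varphi^c(z)+\vep n}$. The constant is
uniform along a segment.
\end{lemma}

\begin{proof}
Let $z'$ be the point where the line $z+E^c(z)$ meets $Y$, and put
$\rho(z,Y)=\|z-z'\|$. Since $E^c$ is uniformly transverse to $\cK$, this is
comparable to $|z-Y|$. The point $Fz'$ lies on $F_*Y$. It is at distance
$o(\rho)$ from $Fz+DF(z)(z'-z)$, which lies on the line $Fz+E^c(Fz)$. Hence
$\rho(Fz,F_*Y)\le e^{\varphi^c(z)+\vep}\rho(z,Y)$ whenever $\rho(z,Y)$ is
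smaller than a fixed constant. The lemma follows by induction.
\end{proof}

\subsection{The semiconjugacy}

Write $H=(H_1,H_2)$. We regard a real number $c$ also as a constant graph.

\begin{lemma}\label{l.H}
\begin{enumerate}
\item[(a)] $H$ sends each graph $Y$ onto the graph of a continuous function
$\Psi_f[Y]$, and
$$
\big|(F_*^nY)(D^n\theta)-d^n\,\Psi_f[Y](\theta)\big|\le C
\quad\text{for all }Y,n,\theta .
$$
\item[(b)] $\Psi_{f_t}[Y]$ is non-decreasing in $Y$ and in $t$. If $z$ is on or
above $Y$, then $H(z)$ is on or above $\Psi_f[Y]$. The same holds for
``below''.
\item[(c)] Each set $L_\theta=H_1^{-1}(\theta)$ is the graph of a
$1/a$-Lipschitz function of $y$. Each fibre of $H$ is a point or an arc of
some $L_\theta$, of uniformly bounded length. The points with non-trivial
fibre lie on the graphs of the functions $\Psi_f[c]$, $c\in\mathbb Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
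Let $z\in Y$ and $H(z)=(\theta,y)$. The point $F^nz$ lies on $F_*^nY$, at
bounded distance from $H(F^nz)=(D^n\theta,d^ny)$. As $F_*^nY$ is
$a$-Lipschitz, we get $|(F_*^nY)(D^n\theta)-d^ny|\le C$. Every $\theta\in\R$
arises in this way, because $H-\mathrm{id}$ is bounded. So $y$ is the uniform
limit of $d^{-n}(F_*^nY)(D^n\theta)$, which proves (a). This formula and
\eqref{e.monotone} give the first part of (b). The second part follows because
every point lies on a vertical translate of $Y$.

Two distinct points whose difference is in $\cK$ lie on a common graph. Their
first coordinates drift apart under iteration, so $H_1$ separates them. Hence
$L_\theta$ meets each horizontal line exactly once and is $1/a$-Lipschitz. At
the point of $L_\theta$ of height $c$, the value of $H_2$ is
$\Psi_f[c](\theta)$, which is monotone in $c$. So the fibres are points or
arcs. They are bounded because $H-\mathrm{id}$ is, and each non-trivial one
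contains a point of rational height.
\end{proof}

\subsection{Weak Gibbs measures}

Let $m$ be the equilibrium state of $\psi$ for $A$. It is ergodic. It is
equivalent, with density bounded away from zero and infinity, to a probability
measure $m_0$ with Jacobian $e^{P-\psi}$. Expand $\theta$ in base $D$ and $y$
in base $d$. Then $A$ becomes a full shift, and the measure of a cylinder of
length $N$ is comparable to $e^{S_N\psi-NP}$; see \cite{Bo75}.

\begin{lemma}\label{l.frostman}
There is $\kappa>0$ such that the conditional measures of $m$ on vertical
circles give mass at most $Ce^{-\kappa n}$ to every interval of length
$d^{-n}$. In particular, the graph of any continuous function of $\theta$ has
zero $m$-measure.
\end{lemma}

\begin{proof}
Changing one $y$-digit in a cylinder of length $N$ changes $S_N\psi$ by a
bounded amount, since $\psi$ is H\"older continuous. So it changes the measure
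by a bounded factor. Condition on the first $N$ digits of $\theta$ and the
first $j-1$ digits of $y$, where $j\le N$. Each value of the $j$-th digit of
$y$ then has probability at most some $e^{-\kappa}<1$. Multiply over $j\le n$
and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.gibbs}]
By Lemmas~\ref{l.H}(c) and~\ref{l.frostman}, the points with trivial fibre
form a set of full $m$-measure. This set is completely invariant, because $F$
sends fibres homeomorphically onto fibres. Over it, $H$ is a Borel conjugacy
between $f$ and $A$. Define $\mu$ and $\nu$ as the lifts of $m$ and $m_0$.
Then $\nu$ has Jacobian $e^{P-\phi}$. If an open set were $\nu$-null, all its
iterates would be too, which contradicts exactness. This proves (a).

All iterates of a fibre are arcs of bounded length, so an
$(n,\vep)$-separated subset of a fibre has $O(n/\vep)$ points. By the
relative variational principle \cite{LW77}, every invariant measure has the
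same entropy as its image under $H$. Thus the equilibrium states of $\phi$ are
the invariant lifts of $m$, and $\mu$ is the only one. This proves (b). If
$f_k\to f$, then any limit of $\mu_{f_k}$ is sent to $m$ by $H_f$, so it
equals $\mu_f$. This proves the continuity.

For (c), put $c=\kappa/4$ and
$\Gamma_n=\{z:S_j\varphi^c(z)\le cj\text{ for all }j\le n\}$. Lift
$z\in\Gamma_n$ so that $H(z)=(\theta,y)\in[0,1)^2$. The lift is within
$e^{-3cn}$ of one of $Ce^{3cn}$ fixed horizontal lines $Y$. For large $n$,
Lemma~\ref{l.gap} gives $|F^nz-F_*^nY|\le1$. Then Lemma~\ref{l.H}(a) gives
$|y-\Psi_f[Y](\theta)|\le Cd^{-n}$. By Lemma~\ref{l.frostman},
\begin{equation}\label{e.tail}
\mu(\Gamma_n)\le m(H\Gamma_n)\le Ce^{3cn}e^{-\kappa n}=Ce^{-cn}.
\end{equation}
If $\int\varphi^c\,d\mu<c$, then $S_j\varphi^c-cj$ would attain a maximum along
almost every orbit, and at that time the orbit would be in
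$\bigcap_n\Gamma_n$. This set is null, so $\int\varphi^c\,d\mu\ge c$.

It remains to choose the metric. Let $e_1$ be the horizontal unit vector and
$e^c$ a continuous unit vector field in $E^c$. In this frame $Df$ is
triangular, with diagonal entries of moduli $e^{\varphi^u}$ and
$e^{\varphi^c}$. By domination, $S_N(\varphi^u-\varphi^c)>0$ for some $N$. So
$\varphi^u-\varphi^c$ is cohomologous to a positive continuous function.
Rescaling $e_1$ by a continuous function, we may assume that
$\varphi^u>\varphi^c$. Rescaling it by a constant, we make the off-diagonal
entry as small as we wish. Declare the new frame orthonormal and approximate
by a smooth metric. We obtain $\log\|Df^{-1}\|\le-\varphi^c+c/2$. With
$\log\sigma=c/4$, the first claim in (c) follows from the ergodic theorem.

Finally, the first $j\ge1$ such that
$-\sum_{i<j}\log\|Df(f^iz)^{-1}\|\ge j\log\sigma$ is a $\sigma$-hyperbolic
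time. Hence $\{n_1>n\}\subset\Gamma_n$, and \eqref{e.tail} gives the second
claim.
\end{proof}

\section{Deviation estimates for weak Gibbs measures}\label{s.torus}

In this section we prove Theorem~\ref{t.torus}. The points $p$ and $q$ have
continuations $p_f$ and $q_f$, whose exponents vary continuously. Their images
under $H_f$ are periodic points of $A$ of bounded period, and they also vary
continuously. So these images do not depend on $f$, and neither do $I_p$ and
$I_q$. The symbols $\chi_p$ and $\chi_q$ refer to $f_*$ unless otherwise
stated.

Fix $\vep>0$ with $2\vep<|\chi_p|$ and $5\vep<\beta_0-\beta$. We use the large
deviation upper bound for $A$ and $m$ \cite{Ki90,Yo90}. It holds for closed
sets of empirical measures, with the lower semicontinuous rate function
$P-h_\eta(A)-\int\psi\,d\eta$ on invariant measures $\eta$ and $+\infty$
elsewhere. At the measure on the orbit of $H(p)$ this function equals $I_p$.
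Hence there are a closed neighbourhood $W$ of that orbit and $\gamma>0$ such
that, for large $n$,
\begin{equation}\label{e.linear}
m(G_n)\le e^{-(I_p-\vep)n},
\end{equation}
where $G_n$ is the set of points with at least $(1-\gamma)n$ of their first
$n$ iterates under $A$ in $W$.

Let $\tau$ be the period of $p$. Choose neighbourhoods $V_0$ and $V$ of its
orbit, with $\overline{V_0}\subset V$, and a neighbourhood $\cU$ of $f_*$. We
take them so small that every $f\in\cU$ has these properties:
\begin{itemize}
\item $f$ is exact and the orbit of $p_f$ is contained in $V_0$;
\item $H_f(\overline V)\subset W$, and
$\frac1\tau S_\tau\varphi^c\le\chi_p+\vep$ on $\overline V$;
\item the number $\alpha_0$, computed for $f$, is smaller than $\alpha$.
\end{itemize}
The difference $S_j\varphi^c-\frac1\tau S_j(S_\tau\varphi^c)$ is bounded. So,
after reducing $\gamma$, we have for large $n$
\begin{equation}\label{e.sums}
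S_j\varphi^c(z)\le j(\chi_p+\vep)+\vep n
\quad\text{for all }z\in E_n^+(f)\text{ and }j\le n .
\end{equation}
Put $M_n^\pm(f)=\mu_f(E_n^\pm(f))$. Since $\mu_f$ is continuous in $f$, these
functions are semicontinuous as required in Lemma~\ref{l.baire}. Along a
segment we abbreviate $H_{f_t}$ and $\Psi_{f_t}$ to $H_t$ and $\Psi_t$.

\subsection{Upper bound on average}

\begin{proposition}\label{p.upperA}
For every segment in $\cU$ and all large $n$,
$$
\int_TM_n^+(f_t)\,dt\le Ce^{-(\beta_0-5\vep)n}.
$$
\end{proposition}

\begin{proof}
Put $w=e^{\chi_pn}$, and let $Y_i$ be the horizontal line at height
$ie^{-4\vep n}$. Given $t\in T$ and $z\in E_n^+(f_t)$, lift $z$ so that
$H_t(z)\in[0,1)^2$. Let $Y_i$ be the highest line on or below $z$. Only
$Ce^{4\vep n}$ values of $i$ can occur.

By \eqref{e.sums} and Lemma~\ref{l.gap}, the point $F_t^nz$ lies between
$(F_t)_*^nY_i$ and $(F_t)_*^nY_i+w$ when $n$ is large. By \eqref{e.monotone},
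it lies between $(F_t)_*^nY_i$ and $(F_{t+w})_*^nY_i$. By Lemma~\ref{l.H}(b),
the point $A^nH_t(z)=H_t(F_t^nz)$ then lies between
$$
\Psi_t\big[(F_t)_*^nY_i\big]\quad\text{and}\quad
\Psi_{t+w}\big[(F_{t+w})_*^nY_i\big].
$$
These two curves are the images under $A^n$ of $\Psi_t[Y_i]$ and
$\Psi_{t+w}[Y_i]$. Therefore $H_t(z)$ belongs to
$$
B_{i,t}=\big\{(\theta,y)\in[0,1)^2:
\Psi_t[Y_i](\theta)\le y\le\Psi_{t+w}[Y_i](\theta)\big\}.
$$
It also belongs to $G_n$, which does not depend on $t$. Hence
$$
M_n^+(f_t)\le m\big(H_tE_n^+(f_t)\big)\le\sum_im(G_n\cap B_{i,t}).
$$

Fix $i$, and suppose that $(\theta,y)\in B_{i,t}\cap B_{i,t'}$ with $t'>t+w$.
By monotonicity, $\Psi_s[Y_i](\theta)=y$ for all $s\in[t+w,t']$. So
$(\theta,y)$ lies on the graph of $\Psi_s[Y_i]$ for some rational $s$, and
these graphs are $m$-null. Thus, for $m$-almost every point, the set of $t$
such that the point is in $B_{i,t}$ has length at most $w$. Fubini's theorem
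and \eqref{e.linear} give
$$
\int_TM_n^+(f_t)\,dt\le Ce^{4\vep n}\,w\,m(G_n)\le Ce^{-(\beta_0-5\vep)n}.
\qedhere
$$
\end{proof}

\subsection{Lower bound for a dense set of maps}

We say that $f$ has a \emph{connection} if some backward orbit of $q_f$
converges to the orbit of $p_f$.

\begin{lemma}\label{l.connection}
Every segment in $\cU$ contains a map with a connection.
\end{lemma}

\begin{proof}
After changing the parameter and shortening the segment, we may assume that
$T=[0,t_1]$, with $t_1$ as small as we wish. Let $\tilde p_t$ and $\tilde q_t$
be continuous lifts of the continuations of $p$ and $q$. Let $\Phi_t$ be
$F_t^\tau$ followed by the integer translation that makes $\tilde p_t$ a fixed
point. The unstable manifold of $\tilde p_t$ for $\Phi_t$ is a graph $Z_t$,
which depends continuously on $t$ on compact sets. The graph $Z_0$ crosses the
local stable manifold of $\tilde p_t$. By the inclination lemma,
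$(\Phi_t)_*^jZ_0$ converges to $Z_t$. By \eqref{e.monotone},
$(\Phi_t)_*Z_0\ge Z_0+t\ge Z_0$. Iterating this inequality we get
$Z_t\ge Z_0+t$.

The open strip between $Z_0$ and $Z_0+t_1$ has positive $\mu_{f_0}$-measure.
So its image under $H_0$ is not contained in the graph of a function, and
$\Psi_0[Z_0+t_1]\ne\Psi_0[Z_0]$. Since
$\Psi_0[Z_0+t_1]\le\Psi_{t_1}[Z_{t_1}]$, the open set
$$
\Omega=\big\{(\theta,y):\Psi_0[Z_0](\theta)<y<\Psi_{t_1}[Z_{t_1}](\theta)\big\}
$$
is not empty. The point $\bar q=H_t(\tilde q_t)$ does not depend on $t$.
Choose $k\ge1$ and $v\in\Z^2$ with $A^{-k}(\bar q+v)\in\Omega$, and put
$z_t=F_t^{-k}(\tilde q_t+v)$. Then $H_t(z_t)=A^{-k}(\bar q+v)$ for all $t$. By
Lemma~\ref{l.H}(b), the point $z_0$ is strictly above $Z_0$, and $z_{t_1}$ is
strictly below $Z_{t_1}$. Hence $z_t\in Z_t$ for some $t$. The backward orbit
of $\tilde q_t+v$ under $F_t$ projects to a connection.
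\end{proof}

\begin{proposition}\label{p.lowerA}
If $f\in\cU$ has a connection, then
$\liminf_n\frac1n\log M_n^-(f)>-\alpha$.
\end{proposition}

\begin{proof}
In this proof $p,q,\chi_p,\chi_q$ refer to $f$. Let $z_0=q,z_{-1},\dots$ be the
connection, and let $\eta>0$ be small. In adapted norms, the inverse branches
of $f$ along the orbit of $q$ have Lipschitz constant at most
$e^{-\chi_q+\eta}$ near that orbit. Those along the orbit of $p$ have Lipschitz
constant at most $e^{|\chi_p|+\eta}$ near that orbit. Choose $k$ such that
$z_{-j}$ lies in the latter neighbourhood, and in a fixed compact subset of
$V_0$, for all $j\ge k$.

Let $B$ be a small ball around $q$. Let $l$ be the least multiple of the
period of $q$ such that
$$
l(\chi_q-\eta)\ge n(|\chi_p|+2\eta).
$$
Pull $B$ back $l$ times along the orbit of $q$, and then $n+k$ times along the
connection. Call the resulting set $B_n$. By induction, during the second
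stage all the sets have diameter at most
$$
Ce^{-l(\chi_q-\eta)}e^{(n+k)(|\chi_p|+\eta)}\le Ce^{-\eta n}.
$$
So $B_n\subset E_n^-(f)$ for large $n$. On $B_n$, the Birkhoff sum of $P-\phi$
over these $n+k+l$ iterates equals $nI_p+lI_q+o(n)$. The Jacobian formula
gives
$$
\nu_f(B_n)\ge\nu_f(B)\,e^{-nI_p-lI_q-o(n)}.
$$
Now $\nu_f(B)>0$, and $\mu_f$ is comparable to $\nu_f$. Letting $\eta\to0$, we
see that the lower limit is at least $-I_p-|\chi_p|I_q/\chi_q$. This exceeds
$-\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.torus}]
Proposition~\ref{p.upperA} gives (U). Lemma~\ref{l.connection} and
Proposition~\ref{p.lowerA} give (L). The theorem follows from
Lemma~\ref{l.baire}, from \eqref{e.sandwich} and from the comparability of
$\mu_f$ and $\nu_f$.
\end{proof}

\section{Deviation estimates for SRB measures}\label{s.attractor}

In this section we prove Theorem~\ref{t.attractor}. The notation is
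independent of the previous section.

\subsection{The open set}

Let $I_0$, $I_+$ and $I_-$ be the closed intervals of radius $1/10$ centred at
$0$, $1/3$ and $2/3$. The centres are fixed by $\theta\mapsto7\theta$ modulo
$1$. Put $u_0(y)=y/14$. Choose $C^\infty$ maps $u_\pm:[-1,1]\to(-1,1)$ with
$$
\tfrac1{14}\le u_\pm'\le\tfrac32,\qquad
u_\pm(y)=\tfrac32y\mp\tfrac1{10}\quad\text{for }|y|\le\tfrac12 .
$$
Let $u(\theta,y)$ be a smooth convex combination of $u_0(y)$, $u_+(y)$ and
$u_-(y)$, with weights depending on $\theta$. We take it equal to $u_\pm(y)$
for $\theta\in I_\pm$, and equal to $u_0(y)$ for $\theta\notin[1/5,4/5]$. Define
$$
f_*(\theta,\zeta,y)=\Big(7\theta,\ \frac{\zeta}{20}+\frac12e^{2\pi i\theta},\
u(\theta,y)\Big).
$$
This is an embedding of $M$ into its interior, fibred over a solenoid. Since
$\frac1{20}<\frac1{14}\le\partial_yu\le\frac32<7$, its attractor is partially
hyperbolic, and so is that of any nearby map. There is a fixed point over
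$\theta=0$ with central multiplier $1/14$. There is another, $q$, with
$\theta=1/3$, $y=1/5$ and central multiplier $3/2$. Fix $\alpha,\beta$ with
$$
\alpha_0:=\Big(1+\frac{\log(3/2)}{\log14}\Big)\log7<\alpha<\beta<
\log7+\log\frac32=:\beta_0 .
$$

The function $b(\theta)=\max_y\log\partial_yu(\theta,y)$ is Lipschitz, and
$$
\int b\,d\theta\le\tfrac35\log\tfrac32-\tfrac25\log14<0.
$$
By the large deviation bound for $\theta\mapsto7\theta$, there is $c>0$ such
that, for large $N$,
\begin{equation}\label{e.base}
\Leb\Big\{\theta\in[0,1]:\sum_{j<N}b(7^j\theta)>-4cN\Big\}\le e^{-4cN}.
\end{equation}

We work in the cover $\R\times\D\times[-1,1]$, with lifts $F$ close to that of
$f_*$. Vectors $v=(\zeta,y)$ are measured in the norm $\max\{|\zeta|,|y|\}$. A
\emph{graph} is now an $a$-Lipschitz map $Y:\R\to\D\times[-1,1]$. For a large
fixed $a$ and all $f$ near $f_*$, the map $F$ sends each graph $Y$ onto a graph
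$F_*Y$, and strong unstable leaves lift to graphs.

We fix the remaining constants in this order.
\begin{itemize}
\item An integer $K$ with $cK\ge\beta_0$.
\item A number $\vep<\min\{c,1/100\}$ with $(K+4)\vep<\beta_0-\beta$ and
\begin{equation}\label{e.eps}
(\log7+\vep)\Big(1+\frac{\log(3/2)+2\vep}{\log14-\vep}\Big)<\alpha .
\end{equation}
\item A number $\delta$ with $1000(1+a+\|Df_*\|)\delta<1$. Let $V_0$ and $V$ be
the open balls of radii $3\delta$ and $4\delta$ around $q$, in the maximum
norm. Fix a finite partition of $M$ into sets of diameter at most $8\delta$.
\item A number $\gamma$ with $\gamma\log21\le\vep$, and so small that the number
of codes defined in Subsection~\ref{ss.upperB} is at most $e^{\vep n}$ for
large $n$.
\item A small neighbourhood $\cU$ of $f_*$.
\end{itemize}
Below, $o(1)$ denotes a quantity that can be made as small as we wish by
reducing $\cU$.

Along a graph, $F$ multiplies differences of $\theta$ by a factor between
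$7e^{-\vep}$ and $7e^\vep$. If $\theta_0,\dots,\theta_N$ are the first
coordinates along an orbit, then $\theta_{j+1}=7\theta_j+o(1)$. Hence
\begin{equation}\label{e.backward}
\theta_j=7^{j-N}\theta_N+o(1)\qquad\text{for }0\le j\le N .
\end{equation}

For $z=(\theta,v)$ put $\Delta(z,Y)=v-Y(\theta)=(\Delta_\zeta,\Delta_y)$.
Integrate $DF$ along the segment from $(\theta,Y(\theta))$ to $z$, and use that
$F_*Y$ is $a$-Lipschitz. This gives
$$
\Delta(Fz,F_*Y)=\big(\Delta_\zeta/20,\ \lambda\Delta_y\big)+o(1)\|\Delta(z,Y)\|,
$$
where $\lambda$ is the value of $\partial_yu$ at some point of that segment.
Let $\cC=\{\Delta_y\ge|\Delta_\zeta|\}$. We obtain:
\begin{enumerate}
\item[(G1)] $\|\Delta(Fz,F_*Y)\|\le e^{b(\theta)+\vep}\|\Delta(z,Y)\|$.
\item[(G2)] If $\Delta(z,Y)\in\cC$, then $\Delta(Fz,F_*Y)\in\cC$, and its
$y$-component is at least $e^{-\vep}\lambda\Delta_y$.
\end{enumerate}
Write $Y\preceq Y'$ if $Y'-Y$ takes values in $\cC$. By (G2), $F_*$ preserves
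this order. With $e=(0,1)\in\cC$ we have $(F_t)_*Y=F_*Y+te$. So, along a
segment,
\begin{equation}\label{e.order}
(F_t)_*^NY+(t'-t)e\preceq(F_{t'})_*^NY\qquad\text{for }t\le t',\ N\ge1 .
\end{equation}

Choose an integer $i_0$ with $20^{-i_0}<\delta/10$, and put
$$
k_n=\Big\lceil n\,\frac{\log(3/2)+2\vep}{\log14-\vep}\Big\rceil,\qquad
N^-=1+k_n+i_0,\qquad N^+=Kn .
$$
Let $M_n^-(f)$ be the infimum, and $M_n^+(f)$ the supremum, over all graphs $Y$
of
$$
\Leb\big\{\theta\in[0,1]:f^{N^\pm}(\theta,Y(\theta))\in E_n^\pm(f)\big\},
$$
with the corresponding sign. The restrictions of graphs to $[0,1]$ form a
compact family. So $M_n^-$ is lower semicontinuous and $M_n^+$ is upper
semicontinuous. A Gibbs $u$-state $\mu$ is an average of measures on graphs
over $[0,1]$, with densities bounded above and below. By invariance,
\begin{equation}\label{e.ustate}
\mu(E_n^-(f))\ge C^{-1}M_n^-(f),\qquad\mu(E_n^+(f))\le CM_n^+(f).
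\end{equation}

\subsection{Upper bound on average}\label{ss.upperB}

\begin{proposition}\label{p.upperB}
For every segment in $\cU$ and all large $n$,
$$
\int_TM_n^+(f_t)\,dt\le Ce^{-(\beta_0-(K+4)\vep)n}.
$$
\end{proposition}

\begin{proof}
Write $N=N^+$ and $w=e^{-cN}$, so that $w\le(2/3)^n$. The $N$-th image of a
graph over $[0,1]$ lies over the union of the intervals $[k,k+1]$ with
$-7^N\le k<2\cdot7^N$. The part over one of these intervals comes from a set of
$\theta$ of length at most $(7e^{-\vep})^{-N}$.

Call $k$ \emph{good} if $\sum_{j<N}b(7^j\theta)\le-4cN$ for some
$\theta\in7^{-N}[k,k+1]$. By \eqref{e.base}, the other values of $k$ contribute
at most
\begin{equation}\label{e.bad}
3\cdot7^Ne^{-4cN}(7e^{-\vep})^{-N}\le3e^{-3cN}
\end{equation}
to $M_n^+(f_t)$. If $k$ is good, then by \eqref{e.backward} every orbit with
$\theta_N\in[k,k+1]$ satisfies
\begin{equation}\label{e.good}
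\sum_{j<N}b(\theta_j)\le-4cN+\vep N+C .
\end{equation}
Let $W_t$ be the image of the zero graph under $(F_t)_*^N$. By (G1) and
\eqref{e.good}, every graph $(F_t)_*^NY$ is within $w$ of $W_t$ over $[k,k+1]$.

Fix a good $k$, and let $z$ be a point over $[k,k+1]$ that projects into
$E_n^+(f_t)$. Its \emph{code} consists of three items:
\begin{itemize}
\item the set of times $j<n$ at which $f_t^jz\notin\overline V$;
\item the elements of the partition visited at those times;
\item the cell containing $z$ in a fixed subdivision of
$[k,k+1]\times\D\times[-1,1]$ into boundedly many sets of diameter at most
$8\delta$.
\end{itemize}
There are at most $\gamma n$ exceptional times. So the number of codes is at
most $e^{\vep n}$ if $\gamma$ is small. Two orbits with the same code, possibly
for different parameters, stay $8\delta$-close in $M$ for $0\le j<n$. Their
lifts start $8\delta$-close and cannot separate by $1/2$ in one step. So the
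lifts stay $8\delta$-close too.

This has two consequences. First, fix $t$ and $Y$. The points of $(F_t)_*^NY$
over $[k,k+1]$ with a given code come from a set of $\theta$ of length at most
\begin{equation}\label{e.length}
C(7e^{-\vep})^{-N-n}.
\end{equation}

Second, we claim that the parameters $t$ for which a given code occurs, on some
graph $(F_t)_*^NY$ over $[k,k+1]$, form a set of diameter at most
\begin{equation}\label{e.window}
Ce^{2\vep n}(2/3)^n .
\end{equation}
Indeed, let $z\in W:=(F_t)_*^NY$ and $z'\in(F_{t'})_*^NY'$ have the same code.
We may assume that $t'-t\ge8w$. By \eqref{e.order}, the vector $\Delta(z',W)$ is
within $2w$ of $(t'-t)e+\cC$. So it lies in $\cC$, and its $y$-component is at
least $(t'-t)/2$. Put $\Delta^j=\Delta(F_{t'}^jz',(F_t)_*^jW)$. The graph
$(F_t)_*^jW$ contains $F_t^jz$, so $\|\Delta^j\|\le8(1+a)\delta$ for $j<n$. Also,
$$
\Delta^{j+1}=\Delta\big(F_{t'}^{j+1}z',(F_{t'})_*(F_t)_*^jW\big)+(t'-t)e .
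$$
By (G2), every $\Delta^j$ lies in $\cC$, and
$\Delta_y^{j+1}\ge e^{-\vep}\lambda_j\Delta_y^j$. Here $\lambda_j=3/2$ when
$f_{t'}^jz'\in\overline V$, and $\lambda_j\ge1/14$ at the other times.
Therefore
$$
(t'-t)\,e^{-\vep n}(3/2)^n\,21^{-\gamma n}\le C,
$$
which proves the claim.

Multiply \eqref{e.length} by \eqref{e.window}, sum over the codes and the good
values of $k$, and add \eqref{e.bad}. We get
$$
\int_TM_n^+(f_t)\,dt\le
Ce^{-3cN}+C\,7^Ne^{3\vep n}(2/3)^n(7e^{-\vep})^{-N-n}
\le Ce^{-(\beta_0-(K+4)\vep)n}. \qedhere
$$
\end{proof}

The bounds \eqref{e.bad} and \eqref{e.good} hold for every large $N$ and every
$f\in\cU$. By the Borel--Cantelli lemma, almost every point of every graph
satisfies $\limsup_N\frac1N\sum_{j<N}b(\theta_j)\le-3c$. The centre-stable
bundle is close to the fibres $\{\theta=\text{const}\}$, so its exponents at
such points of the attractor are negative. This is the mostly contracting
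property, and part (1) of Theorem~\ref{t.attractor} is proved.

\subsection{Lower bound for a dense set of maps}

By \eqref{e.backward}, an orbit that ends over a bounded interval $[-R,R]$
spends all but boundedly many of its steps over $I_0$. By (G1), for any graphs
$Y$ and $Y'$,
\begin{equation}\label{e.contract}
\sup_{[-R,R]}\|F_*^kY-F_*^kY'\|\le C_R(e^\vep/14)^k .
\end{equation}
So $F_*^kY$ converges to an invariant graph $Z$ that does not depend on $Y$. It
is the unstable manifold of the fixed point near $\theta=0$. Along a segment,
$Z_t$ depends continuously on $t$. By \eqref{e.order},
$Z_t+(t'-t)e\preceq Z_{t'}$ for $t\le t'$. The family of integer translates
$Z(\cdot+k)$ is invariant under $F_*$.

Let $\sigma\in\{0,+,-\}$. We say that a graph is \emph{flat over $I_\sigma$} if
its $y$-component is $\delta/10$-Lipschitz there. Its \emph{height} is then the
value of that component at the centre of $I_\sigma$. The image of the part of a
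graph over $I_\sigma$ covers integer translates of both $I_+$ and $I_-$. For
$\sigma'\in\{+,-\}$, let $G_{\sigma\sigma'}$ be $F$ followed by the integer
translation that takes this copy of $I_{\sigma'}$ back to $I_{\sigma'}$. The
translation does not depend on $f\in\cU$ or on the graph.

Over $I_\sigma$ the function $u$ does not depend on $\theta$. So $F$ changes a
Lipschitz constant $\ell$ of the $y$-component into at most $\ell/4+o(1)$. It
follows that:
\begin{enumerate}
\item[(G3)] If $Y$ is flat over $I_\sigma$ with height $h$, then
$(G_{\sigma\sigma'})_*Y$ is flat over $I_{\sigma'}$, with height within
$\delta/4$ of $u_\sigma(h)$.
\end{enumerate}
The same estimate and the invariance of $Z$ show that $Z$ is flat over $I_0$,
with height $o(1)$.

\begin{lemma}\label{l.blender}
Every segment in $\cU$ contains a map with the following property. Some integer
translate $W$ of $Z$ is flat over $I_+$, and for all $i\ge0$ the height of
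$(G_{++})_*^iW$ is within $\delta$ of $1/5$.
\end{lemma}

\begin{proof}
Let $T=[t_0,t_1]$. Start with $W_t^0=Z_t$ and $\sigma_0=0$. Suppose that $W_t^j$
is flat over $I_{\sigma_j}$, with height $h_j(t)$. Let $\sigma_{j+1}$ be the sign
of $u_{\sigma_j}(h_j(t_0))$, counting zero as positive. Let $W_t^{j+1}$ be the
image of $W_t^j$ under the map $G_{\sigma_j\sigma_{j+1}}$ associated with $f_t$.
By (G3) and induction, $|h_j(t_0)|\le0.11$ for all $j$.

We have $W_{t_0}^j+(t_1-t_0)e\preceq W_{t_1}^j$. Consider the minimum over
$I_{\sigma_j}$ of the $y$-component of $W_{t_1}^j-W_{t_0}^j$. For $j\ge1$, and as
long as $h_j(t_1)\le0.22$, both graphs lie in $\{|y|\le1/2\}$ over
$I_{\sigma_j}$. Then (G2) shows that this minimum is multiplied by at least $1.4$
at the next step. Hence $h_j(t_1)>0.22$ for some $j\ge1$. Replace $\sigma_j$ by
$+$ if necessary, which changes the heights by at most $\delta/2$. We obtain
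translates $W_t$ of $Z_t$, by an integer independent of $t$, that are flat over
$I_+$. The height is below $0.12$ at $t_0$ and above $0.21$ at $t_1$.

Let $T^+$ be the set of $t\in T$ such that some $(G_{++})_*^iW_t$ has height
larger than $1/5+\delta$. Define $T^-$ in the same way, with height smaller than
$1/5-\delta$. These sets are open in $T$, and they contain $t_1$ and $t_0$
respectively. The map $u_+$ is increasing and
$u_+(1/5\pm\delta)=1/5\pm3\delta/2$. By (G3), once either inequality holds it
holds for all larger $i$. So $T^+$ and $T^-$ are disjoint. As $T$ is connected,
some $t$ belongs to neither.
\end{proof}

\begin{proposition}\label{p.lowerB}
If $f$ is as in Lemma~\ref{l.blender}, then
$\liminf_n\frac1n\log M_n^-(f)>-\alpha$.
\end{proposition}

\begin{proof}
Let $Y$ be any graph. Apply $F$ once and translate by $-1$. The part over $I_0$
of the resulting graph comes from the part of $Y$ over $[0,1]$. Now apply $F$
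another $k_n$ times, and then the translation that takes $Z$ to $W$. Call the
result $Y'$. For large $n$, its part over $I_+$ still comes from $[0,1]$. By
\eqref{e.contract}, this part is within $C(e^\vep/14)^{k_n}$ of $W$. By (G1), for
$i\le n+i_0$ the distance between $(G_{++})_*^iY'$ and $(G_{++})_*^iW$ over $I_+$
is at most
$$
C(e^\vep/14)^{k_n}(3e^\vep/2)^{n+i_0}\le Ce^{-\vep n}.
$$

Consider the arc of $(G_{++})_*^{n+i_0}Y'$ over $|\theta-1/3|\le\delta/2$. Its
first $n+i_0$ preimages under $G_{++}$ lie over the same interval. For large $n$,
their $y$-coordinates are therefore within $2\delta$ of $1/5$. After the first
$i_0$ steps, their $\zeta$-coordinates differ from that of $q$ by at most
$$
2\cdot20^{-i_0}+\frac{20}{19}\cdot\frac{\pi\delta}{2}+o(1)<3\delta .
$$
So these points of $Y$ belong to $f^{-N^-}E_n^-(f)$. The corresponding set of
$\theta\in[0,1]$ has length at least $\delta(7e^\vep)^{-N^--n}$. All the
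estimates are uniform in $Y$, and \eqref{e.eps} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.attractor}]
Part (1) was proved in Subsection~\ref{ss.upperB}. Proposition~\ref{p.upperB}
gives (U). Lemma~\ref{l.blender} and Proposition~\ref{p.lowerB} give (L). Part
(2) follows from Lemma~\ref{l.baire}, \eqref{e.ustate} and \eqref{e.sandwich}.
\end{proof}

\section{Some applications}\label{s.applications}

We return to the class $\cP^r$ and prove the two corollaries.

\begin{example}[Measures of maximal entropy]\label{ex.mme}
Take $D=4$ and $d=2$. Let $h$ be a $C^\infty$ circle map of degree $4$ with
$h'\ge3$, having a fixed point $\theta_1$ with $h'(\theta_1)>10$. It has two
other fixed points $\theta_0$ and $\theta_2$. Choose periodic $C^\infty$
functions $u_1$ and $u_2$, vanishing at $0$, such that
$$
0<2+u_1'\le9=2+u_1'(0),\qquad 0<2+u_2'<3,\qquad 2+u_2'(0)=\tfrac12 .
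$$
Let $\varrho_i$ be a bump function with values in $[0,1]$, equal to $1$ at
$\theta_i$ and supported very close to it. Put
$$
f_*(\theta,y)=\big(h(\theta),\ 2y+\varrho_1(\theta)u_1(y)+\varrho_2(\theta)u_2(y)\big).
$$
The vertical derivative is positive and smaller than $h'(\theta)$. So the cone
condition holds for large $a$, the map $f_*$ belongs to $\cP^\infty$, and $E^c$
is vertical. The point $p=(\theta_2,0)$ is a saddle with $\chi_p=-\log2$. The
point $q=(\theta_1,0)$ is a source with $\chi_q=\log9$. For $\psi=0$ we have
$I_p=I_q=\log8$, so \eqref{e.criterion} holds.

We check that every $f$ that is $C^1$-close to $f_*$ is exact. The circle
$\{\theta=\theta_0\}$ is a level set $\{H_1=\bar\theta\}$ for $f_*$. For $f$, the
level set $L=\{H_1=\bar\theta\}$ is an invariant Lipschitz circle close to it, so
$\varphi^c>0$ on $L$. By Lemma~\ref{l.H}(c), the iterates of a tangent vector to
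$L$ never enter the interior of $\cK$. So $L$ is almost everywhere tangent to
$E^c$, and $f$ expands the length of its arcs. Since fibres of $H$ have bounded
length, the fibres in $L$ are trivial. So are the fibres in all preimages of $L$.

The function $H_1$ is injective on horizontal lines, so these preimages meet
every horizontal segment. Hence every non-empty open set contains a trivial
fibre. By compactness it contains $H^{-1}(B)$ for some ball $B$. Finally,
$f^n(H^{-1}B)=H^{-1}(A^nB)=\T^2$ for large $n$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{c.mme}]
Apply Proposition~\ref{p.gibbs} and Theorem~\ref{t.torus}, with $\psi=0$, to
Example~\ref{ex.mme}. The set $\cU$ contains real-analytic maps $f$. For these,
$f_t$ is real-analytic and belongs to $\cR$ for a generic small $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.saddle}]
We first find a source. By Proposition~\ref{p.gibbs}(c), some point has
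arbitrarily large hyperbolic times $n$. At such a time, an inverse branch of
$f_*^n$ is defined on a ball $B$ of fixed radius, and contracts it by a factor
$\sigma^{-n/2}$; see \cite{ABV00}. By exactness there is $N$, independent of $B$,
such that $f_*^N$ maps the concentric ball of half the radius onto $\T^2$.
Composing with a suitable inverse branch of $f_*^N$ gives, for large $n$, a
contraction of $B$ into itself. Its fixed point $q$ is a source.

Let $\psi_0\ge0$ be a $C^\infty$ function that vanishes exactly on the $A$-orbit
of $H(q)$, and take $\psi=-s\psi_0$. Then $I_q=P$. As $s\to\infty$, the
equilibrium states of $A$ converge to the measure on that orbit. Entropy is upper
semicontinuous for $A$, so $P\to0$. Thus \eqref{e.criterion} holds for large $s$,
and Theorem~\ref{t.torus} applies.
\end{proof}

\section{Some future perspectives}\label{s.future}

By the Borel--Cantelli lemma and Propositions~\ref{p.upperA}
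and~\ref{p.upperB}, almost every $t$ in a segment satisfies
$M_n^+(f_t)<e^{-\beta n}$ for all large $n$. So the oscillation found here is
typical for category and exceptional for measure. This leaves room for a positive
result.

\medskip
\noindent\textbf{Question 1.} \emph{In the setting of Theorem~\ref{t.torus} or
Theorem~\ref{t.attractor}, does the large deviation principle hold for Lebesgue
almost every map of a segment?}
\medskip

Condition \eqref{e.criterion} says that a single connection to $q$ gives a thin
strip more mass than it has on average. When no source has this property, our
mechanism disappears.

\medskip
\noindent\textbf{Question 2.} \emph{Suppose that the pressure of $\phi$ is larger
than $\int(\phi+\varphi^c)\,d\eta$ for every invariant measure $\eta$. Does a
generic nearby exact map of $\cP^r$ satisfy the large deviation principle with
respect to its weak Gibbs measure?}

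\end{document}
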